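# Superfluid transition of atomic Fermi gases in a two-dimensional optical lattice: Absence of reentrance and a $|U|^{-4/3}$ law in the BEC limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the transition temperature $T_c$ of a balanced attractive Fermi gas in a two-dimensional optical lattice of weakly coupled tubes. For this system the $G_0G$ pairing fluctuation theory predicts a pair density wave (PDW) with $T_c=0$ at intermediate coupling, and $T_c\propto|U|^{-1}$ in the BEC limit. We solve its stability problem analytically at small hopping $t$ and find a universal PDW window, $2\pi<m|U|/nd^4<8.75$. We then show that this window is an artifact. The exact pair susceptibility peaks at zero momentum for all $t$ and $U$, and an expansion controlled by small $t$ gives a uniform superfluid throughout. The amplitude of $T_c$ is fixed by the critical point of the quantum rotor model, up to a correction of third order in the pair exponent of one tube. This goes beyond chain mean-field theory and accounts for its empirical correction factor of about 0.74. In the BEC limit, $T_c\simeq6.9\,(n^{2/3}d^4/m)(t/|U|)^{4/3}$.

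## I. Introduction

Optical lattices allow the BCS-BEC crossover of atomic Fermi gases [1] to be followed in strongly anisotropic geometries. A two-dimensional optical lattice (2DOL) divides the gas into a square array of tubes with spacing $d$ and hopping $t$, as realized with $^6$Li [2]. Sun, Wang, Chu and Chen [3] treated the balanced gas, with density $n$ and contact attraction $U<0$, in the $G_0G$ approximation. For large $d$ and small $t$ they found numerically that the transverse pair hopping turns negative over a range of couplings. There $T_c$ vanishes and a PDW appears at momentum $(\pi/d,\pi/d,0)$. They left open whether this state is a supersolid. In the BEC limit they obtained $T_c\approx\sqrt6\,ntd^4/m|U|$.

Another line of work starts from the exact solution of one tube [4,5] and couples the tubes in chain mean-field theory [6–8]. It yields a power law of $T_c$ in the Josephson coupling, but its amplitude is uncontrolled. Monte Carlo data are fitted only after the coupling is reduced by an empirical factor, about 0.74 for coupled ladders [9] and similar for hard-core bosons [10]. For *classical* chains the analogous factor is set by a quantum critical point in one dimension less [11].

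In this paper we locate the $G_0G$ window analytically, show that the exact model does not have it, and compute $T_c$ in its place. Our main result, valid when $t$ is small compared with the spin gap of a tube, is

$$T_c=\frac{v}{2\pi}\left(\frac{8\pi\kappa J}{\eta v}\right)^{1/(2-\eta)},\qquad J>0,\qquad \kappa=\kappa_r\,[1+O(\eta^3)].\tag{1}$$

Here $v$ and $\eta$ are the sound velocity and pair exponent of one tube, $J\propto t^2$ is given in Eq. (9), and $\kappa_r\approx2.9$ is a critical coupling of the square-lattice rotor model. The exponent in Eq. (1) is known [6–8]. The new results are the amplitude, the analytic window and its exclusion, and the resulting BEC law.

Sections II A, II B and II E contain proofs, for the $G_0G$ equations, the microscopic Hamiltonian and the low-energy theory, respectively. Sections II C, II D and II F are systematic asymptotic expansions and not mathematical theorems.

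## II. Theoretical Formalism

### A. The PDW window of pairing fluctuation theory

With $\hbar=k_B=1$ and $g=|U|/d^2$, the model of Ref. [3] is

$$H=\sum_j\int dz\Big[\sum_\sigma\psi^\dagger_{j\sigma}\Big(-\frac{\partial_z^2}{2m}-\mu\Big)\psi_{j\sigma}-g\,n_{j\uparrow}n_{j\downarrow}\Big]-t\sum_{\langle ij\rangle\sigma}\int dz\,(\psi^\dagger_{i\sigma}\psi_{j\sigma}+\text{h.c.}).$$

We define $\gamma=m|U|/nd^4$ and $\varepsilon_{\mathbf q}=4-2\cos q_xd-2\cos q_yd$. The two-body binding energy in one tube is $E_b=mg^2/4$.

At $T=0$ the static $G_0G$ pair susceptibility [1,3] is

$$\chi(\mathbf q)=\sum_{\mathbf k}\frac{E+\xi\,\mathrm{sgn}\,\xi'}{2E(E+|\xi'|)}=\chi(0)+\sum_{\mathbf k}(\xi-\xi')f,\qquad f=\frac{\mathrm{sgn}\,\xi'}{2E(E+|\xi'|)},\tag{2}$$

where $\xi=\xi_{\mathbf k}$, $\xi'=\xi_{\mathbf k-\mathbf q}$ and $E=\sqrt{\xi^2+\Delta^2}$. The PDW criterion is $\chi(\mathbf q)>\chi(0)$ for transverse $\mathbf q$.

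The transverse energies $\epsilon,\epsilon'$ contained in $\xi,\xi'$ average to zero, and $\overline{(\epsilon-\epsilon')\epsilon}=-\overline{(\epsilon-\epsilon')\epsilon'}=t^2\varepsilon_{\mathbf q}$. The order $t^2$ is therefore governed by $(\partial_\xi-\partial_{\xi'})f$. Take $\Delta$ as the energy unit and write $\xi=x^2+y$, with $y=-\mu/\Delta\ne0$. Then

$$\chi(\mathbf q)-\chi(0)\simeq\frac{\sqrt{2m}}{\pi d^2}\,t^2\varepsilon_{\mathbf q}\,\Sigma(y),\qquad \Sigma=\int_0^\infty dx\,[s(|\xi|)-\delta(\xi)],\tag{3}$$

$$s(\xi)=\frac{1-2E\xi}{2E^3(E+\xi)^2}=2(E-\xi)-\frac1E-\frac1{2E^3}.$$

For $y<0$ the delta function contributes $-1/(2\sqrt{|y|})$. We have $s\le1/2$, and $s<0$ for $\xi\ge1/2$. The set of $x$ with $|\xi|<1/2$ is shorter than $1/\sqrt{|y|}$. Hence $\Sigma<0$, and there is no instability for $\mu>0$.

Next let $P$, $N$ and $Q$ be the integrals over $x>0$ of $1/E$, $1-\xi/E$ and $1/E^3$. Differentiation in $y$ and integration by parts in $x$ give

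$$Q=\frac{P-yN}{2(1+y^2)},\quad P'=-\frac N2-yQ,\quad N'=-Q,\quad\int_0^\infty(E-\xi)\,dx=\frac23(P-yN).\tag{4}$$

At $t=0$ the gap and number equations combine to $\gamma=\pi^2/PN$. Equation (4) gives $(PN)'=-(P^2+N^2)/[2(1+y^2)]<0$, so $\gamma$ increases with $y$. Since $P(0)=\Gamma(\tfrac14)^2/4\sqrt\pi$ and $N(0)=\Gamma(\tfrac34)^2/\sqrt\pi$, the point $\mu=0$ lies exactly at $\gamma=2\pi$.

For $y>0$, Eq. (4) turns Eq. (3) into

$$\Sigma=\frac{(1+4y^2)P-y(13+16y^2)N}{12(1+y^2)}.\tag{5}$$

This is positive as $y\to0^+$, and negative for $y\ge1/2$ because $s<0$ there.

To see that it has only one zero, put $r=yN/P$ and $r_*=(1+4y^2)/(13+16y^2)$. From Eq. (4), $yr'=r+r^2/2-y^2(1-r)^2/[2(1+y^2)]$. Wherever $r=r_*$, this gives

$$y\,(r-r_*)'=\frac{27-144y^2}{2(13+16y^2)^2}.$$

A zero at $y^2\ge3/16$ would force $r<r_*$, that is $\Sigma>0$, at all larger $y$, which is impossible. At smaller $y$ every crossing is upward. The zero is thus unique.

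Equation (4) also generates the series

$$P=1.8541-0.4236y-0.2318y^2+0.1589y^3+0.1207y^4+\dots,$$
$$N=0.8472-0.9270y+0.3177y^2+0.1931y^3-0.1390y^4+\dots,$$

which place the zero at $y=0.237$. For every $d$ and $n$, the $G_0G$ instability at $t\to0$ therefore occupies precisely

$$2\pi<\gamma<\gamma_2\approx8.75.\tag{6}$$

### B. Positivity of the exact pair correlation

The exact model obeys a constraint that Eq. (6) violates. It follows from the familiar absence of a sign problem for balanced attractive fermions [12].

Discretize $z$ with spacing $b$ and imaginary time with step $\delta\tau$. On each site,

$$e^{(g\delta\tau/b)n_\uparrow n_\downarrow}=\frac12\sum_{\alpha=\pm1}(1+h\alpha n_\uparrow)(1+h\alpha n_\downarrow),\qquad h^2=e^{g\delta\tau/b}-1 .$$

For a given configuration $\alpha$, the trace factorizes into two equal real factors, one for each spin. Call this factor $W_\alpha$, and call it $W_\alpha(X,X')$ when $\psi(X)\psi^\dagger(X')$ is inserted at two space-time points. Then

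$$\langle\psi_\downarrow\psi_\uparrow(X)\,\psi^\dagger_\uparrow\psi^\dagger_\downarrow(X')\rangle=\frac{\sum_\alpha W_\alpha(X,X')^2}{\sum_\alpha W_\alpha^2}\ge0.\tag{7}$$

The inequality survives the continuum, thermodynamic and zero-temperature limits.

The Fourier transform of a nonnegative function is largest at zero momentum. The static pair susceptibility and the pair momentum distribution therefore peak at $\mathbf q=0$, for all $t$, $U$, $n$ and $T$. Pairs cannot condense at $\mathbf q\ne0$ while the uniform condensate is absent. This already excludes the state of Ref. [3] at the parameters used there. It does not show that $T_c>0$, to which we now turn.

### C. Josephson coupling between the tubes

We use the following results for one attractive Gaudin-Yang tube [4,5]. It has a spin gap $\Delta_s>0$, which tends to $E_b$ at large $\gamma$. Its charge sector is a Luttinger liquid with sound velocity $v$. The pair correlation decays with exponent $\eta=v/v_F$, where $v_F=\pi nd^2/2m$. At every coupling $1/2<\eta<1$, and $\eta=\frac12(1+1/\gamma+\dots)$ at large $\gamma$.

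Let $w=(z,\tau)$. Normalize the low-energy pair field by $\langle\Phi(w)\Phi^\dagger(0)\rangle=|z+iv\tau|^{-\eta}$ at $T=0$. Below the spin gap,

$$\psi_\downarrow(w)\psi_\uparrow(w')\simeq F(w-w')\,\Phi .$$

The function $F$ is not identically zero. It decays exponentially, because the intermediate state carries spin.

A single hop leaves an unpaired spin in each of two tubes, so the cumulant expansion in $t$ generates local terms and proceeds in powers of $(t/\Delta_s)^2$. The second cumulant contains the pair transfer

$$t^2\iint d^2w\,d^2w'\,[\psi^\dagger_{i\uparrow}(w')\psi^\dagger_{i\downarrow}(w)]\,[\psi_{j\downarrow}(w)\psi_{j\uparrow}(w')].$$

The weight of the decoupled tubes is thus multiplied by $e^{\mathcal V}$, with

$$\mathcal V=J\sum_{\langle ij\rangle}\int d^2w\,(\Phi_i^\dagger\Phi_j+\text{h.c.}),\qquad J=t^2\int d^2w\,F^*(z,-\tau)F(z,\tau).\tag{8}$$

A spin rotation by $\pi$ shows that the singlet amplitude obeys $F(z,\tau)=F(-z,-\tau)$. Reflection symmetry gives $F(z,\tau)=F(-z,\tau)$. Hence $F$ is even in $\tau$, and at every coupling

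$$J=t^2\int d^2w\,|F(w)|^2>0.\tag{9}$$

The operator in Eq. (8) has dimension $\eta$, so it becomes strong at $T\propto J^{1/(2-\eta)}$. The other generated terms vanish on that scale as $t\to0$:

- An atom that hops and returns shifts $\mu$ and produces marginal forward scattering with coefficient $O(t^2)$.
- The same process couples the density waves of neighboring tubes. This operator has dimension $1/\eta$, so relative to Eq. (8) it is suppressed by $T_c^{1/\eta-\eta}$. Since $\eta<1$, crystallization does not preempt superfluidity.
- Longer pair hops carry extra powers of $t^2$. Band curvature and gradient terms are irrelevant.

It remains to find the transition of Eq. (8).

### D. Reduction to quantum rotors

Set $v=1$, which amounts to $T\to T/v$ and $J\to J/v$. Separating the zero Matsubara component of the phase, we write

$$\Phi_j=(2\pi T)^{\eta/2}\,e^{i\theta_j(z)}:\!e^{i\vartheta_j(z,\tau)}\!:.$$

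The colons denote division by the Gaussian average. The angle $\theta_j$ is a Brownian motion with $\langle e^{i\theta(z)-i\theta(0)}\rangle=e^{-\pi\eta T|z|}$. The independent Gaussian field $\vartheta_j$ has covariance

$$\Gamma(w)=\eta\sum_{p\ge1}\frac{e^{-2\pi pT|z|}\cos2\pi pT\tau}{p}.\tag{10}$$

Together they reproduce the thermal correlator $D(w)^{-\eta}$, where $D(w)=|\sinh\pi T(z+i\tau)|/\pi T$.

The theory depends on $J$ and $T$ only through

$$\lambda=\frac{\eta\,(2\pi T)^{2-\eta}}{8\pi J}=\frac{\pi\eta T}{2J'},\qquad J'=\frac{J(2\pi T)^\eta}{T}.$$

If $\kappa$ is the critical value of $\lambda$, restoring $v$ gives the first formula in Eq. (1).

We now integrate out $\vartheta$ in cumulants of $\mathcal V$. For a bond $e=\langle ij\rangle$ let $\phi_e=\theta_i-\theta_j$. The first cumulant is exactly $2J'\sum_e\int dz\cos\phi_e$. With $z$ read as imaginary time, it gives the transfer Hamiltonian

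$$\mathcal H_r=-\pi\eta T\sum_j\partial_{\theta_j}^2-2J'\sum_e\cos\phi_e .\tag{11}$$

This is the square-lattice quantum rotor model. The array is superfluid when its ground state is ordered, that is, for $\lambda$ below a critical value $\kappa_r$.

For the second cumulant, write the covariance of the differences $\vartheta_i-\vartheta_j$ on two bonds as $c_{ee'}\Gamma$. Here $c_{ee}=2$, $c_{ee'}=\pm1$ for the six bonds adjacent to $e$, and $c_{ee'}=0$ otherwise. Then

$$\tfrac12\langle\mathcal V^2\rangle_c=2J'^2T^2\sum_{ee'}\iint d^2w\,d^2w'\,\big[(\cosh c_{ee'}\Gamma-1)\cos\phi_e\cos\phi_{e'}+\sinh(c_{ee'}\Gamma)\sin\phi_e\sin\phi_{e'}\big].$$

The term linear in $\Gamma$ integrates to zero, because $\phi_e$ does not depend on $\tau$ and Eq. (10) has no zero mode.

The quadratic term has range $1/(4\pi T)$ in $z$. Over this distance the mean square change of $\theta_j$ is $O(\eta)$, so the term is local to leading order. Using $\int d^2w\,\Gamma^2=\zeta(3)\eta^2/4\pi T^2$, we obtain

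$$\delta\mathcal H=-J'\,\frac{\zeta(3)\,\eta^3}{8\lambda}\sum_{ee'}c_{ee'}^2\cos\phi_e\cos\phi_{e'}+O(J'\eta^4).\tag{12}$$

In the $p$th cumulant each vertex must again carry at least two propagators. That cumulant is therefore of order $J'^p\eta^p/T^{p-1}\sim J'\eta^{2p-1}$, and Eq. (12) is the complete leading correction. It is local and respects the symmetry of Eq. (11), so it shifts the critical point linearly. This gives $\kappa=\kappa_r[1+O(\eta^3)]$.

Equation (11) is also the Bose-Hubbard model at large integer filling $\nu$, with $\lambda=U_{\rm BH}/4\nu J_{\rm BH}$. High-order perturbation theory locates that transition at $\nu J_{\rm BH}/U_{\rm BH}\approx0.085$ [13]. Hence

$$\kappa_r\approx2.9.\tag{13}$$

The correction is small in practice. Since $\sum_{e'}c_{ee'}^2=10$, the displayed term of Eq. (12) changes the coupling on any bond by a fraction of at most $5\zeta(3)\eta^3/8\kappa_r\approx0.26\,\eta^3$. This is 3% at $\eta=1/2$. We use this figure as an estimate of the error in $\kappa$, not as a bound.

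### E. Bounds at arbitrary coupling

Standard correlation inequalities confirm, without expanding in $\eta$, that $\kappa$ is finite and positive. For $0<\eta<1$ we show that

$$I^{-2}\le\kappa\le4S(\eta),\qquad S(\eta)=\sum_{p\ge0}\frac{\eta}{\eta+4p}\left[\frac{(\eta/2)_p}{p!}\right]^2 .\tag{14}$$

Here $(x)_p$ is the rising factorial, and $I=0.6429$ is the Brillouin zone average of $\varepsilon_{\mathbf k}^{-1/2}$. The function $S$ increases from $S(1/2)=1.010$ to $S(1)=1.094$.

Take a periodic $\ell\times\ell$ array with $\ell$ even. Restrict $\mathcal V$ to $|z|<L$, and truncate Eq. (10) at $p=M$. For $\eta<1$ the truncated weights converge in every $L^q$ [14]. By hypercontractivity the transfer operators then converge in norm [15], so the limits $M\to\infty$ and $L\to\infty$ commute. We take $\ell\to\infty$ last.

Define

$$O_j=\int d\tau\,\Phi_j(0,\tau),\qquad \mathcal M^2=\Big\langle\Big|\frac T{\ell^2}\sum_jO_j\Big|^2\Big\rangle .$$

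By Ginibre's inequality [16], $\mathcal M$ is nondecreasing in $J$. Long-range order thus occupies a single interval of $\lambda$, with endpoint $\kappa$.

For the lower bound we adapt the argument of Kennedy, Lieb and Shastry [17]. Let $\mathcal H$ be the full transfer Hamiltonian along $z$, with ground-state energy zero. Let $A_j=e^{i\theta_j(0)}$, and use unitary Fourier transforms in $j$. Only the kinetic term in $\theta_j$ fails to commute with $A_{\mathbf k}$, so

$$\langle A_{\mathbf k}^\dagger\mathcal HA_{\mathbf k}\rangle=\pi\eta T .$$

At finite $M$ the modulus of $\Phi$ is constant, so $\mathcal V=-J\sum\int|\Phi_i-\Phi_j|^2$ up to a constant. The infrared bound [18], which allows any single-site measure, gives for $\mathbf k\ne0$

$$2\langle O_{\mathbf k}^\dagger\mathcal H^{-1}O_{\mathbf k}\rangle\le\frac1{TJ\varepsilon_{\mathbf k}}.\tag{15}$$

By the Cauchy-Schwarz inequality, $|\langle A_{\mathbf k}^\dagger O_{\mathbf k}\rangle|\le\sqrt{\pi\eta/2J\varepsilon_{\mathbf k}}$.

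Within one tube, $A_j^\dagger\Phi_j=(2\pi T)^{\eta/2}:\!e^{i\vartheta_j}\!:$. The expansion in $J$ is a sum over configurations of hops, with positive weights that are invariant under reversing all hops. Inserting $:\!e^{i\vartheta_j}\!:$ multiplies each weight by $e^{-u}$, where $u$ is odd under this reversal. Its expectation is therefore $\langle\cosh u\rangle\ge1$, and $\langle A_j^\dagger O_j\rangle\ge(2\pi T)^{\eta/2}/T$.

Now write $\langle A_j^\dagger O_j\rangle=\ell^{-2}\sum_{\mathbf k}\langle A_{\mathbf k}^\dagger O_{\mathbf k}\rangle$. The $\mathbf k=0$ term is at most $\mathcal M/T$, because $|A_j|=1$. Hence

$$\liminf_{\ell\to\infty}\mathcal M\ge(2\pi T)^{\eta/2}\big(1-I\sqrt\lambda\big),$$

which is positive for $\lambda<I^{-2}$.

For the upper bound, write the points as complex numbers $z+i\tau$. Cauchy's determinant formula gives the correlators of one tube as

$$\Big\langle\prod_p\Phi(a_p)\prod_q\Phi^\dagger(b_q)\Big\rangle_0=\left|\det\frac{\pi T}{\sinh\pi T(a_p-b_q)}\right|^\eta .$$

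Consider any term in the expansion of $C_{ij}(w,w')=\langle\Phi_i(w)\Phi_j^\dagger(w')\rangle$. Expand the determinant of tube $i$ along the row of $w$, and use $|\sum x_q|^\eta\le\sum|x_q|^\eta$, which holds for $\eta\le1$.

The chosen column belongs either to $w'$ or to a vertex $J\Phi_i^\dagger(u)\Phi_{i'}(u)$. In the second case, deleting the row and column leaves $\Phi_{i'}(u)$ as the new source. This yields an inequality of Simon-Lieb type [19],

$$C_{ij}(w,w')\le\delta_{ij}D(w-w')^{-\eta}+J\sum_{i'\sim i}\int d^2u\,D(w-u)^{-\eta}\,C_{i'j}(u,w').$$

It holds for the partial sums in $J$ and can be iterated. The binomial series gives $J\int d^2w\,D^{-\eta}=S/\lambda$. For $\lambda>4S$ it follows that

$$\sum_j\int d\tau'\,C_{ij}\le\frac{\int d\tau\,D(0,\tau)^{-\eta}}{1-4S/\lambda}<\infty .$$

Thus $\mathcal M^2=O(\ell^{-2})$, which completes the proof of Eq. (14). Its upper end is the chain mean-field value.

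### F. Asymptotic behaviors in the BEC limit

Let $|U|\to\infty$ at fixed $t$, $d$ and $n$. Then $t/\Delta_s\to0$, so the expansion of Sec. II C becomes accurate for any fixed hopping.

Each tube becomes a Tonks-Girardeau gas of pairs [4], with mass $2m$ and line density $\rho=nd^2/2$. Thus $\eta=1/2$ and $v=\pi\rho/2m$. The density matrix of the pairs decays as $\mathcal A|z|^{-1/2}$, where $\mathcal A=\rho_\infty\sqrt{\rho/\pi}$ and $\rho_\infty=0.92418$ [20].

The bound state has size $a=2/mg$ and momentum distribution $\varphi_k^2=4a/(1+k^2a^2)^2$. Removing one atom costs $E_k=E_b(1+k^2a^2)/2$. Hence $F(k,\tau)=\sqrt{\mathcal A}\,\varphi_ke^{-E_k|\tau|}$, and Eq. (9) becomes

$$J=\mathcal A\,t_B,\qquad t_B=t^2\int\frac{dk}{2\pi}\frac{\varphi_k^2}{E_k}=\frac{3t^2}{2E_b}=\frac{6t^2d^4}{mU^2}.$$

This $t_B$ agrees with the BEC-limit pair hopping of Ref. [3]. Substitution in Eq. (1) gives

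$$T_c=\mathcal C\,\frac{n^{2/3}d^4}{m}\left(\frac t{|U|}\right)^{4/3}\left[1+O\!\left(\frac{\ln\gamma}\gamma\right)\right],\qquad \mathcal C=\frac{(96\pi\rho_\infty\kappa)^{2/3}}{4\pi}.\tag{16}$$

The leading error comes from the $1/\gamma$ term in $\eta$. The rotor value (13) gives $\mathcal C\approx6.9$, with an estimated uncertainty of a few percent. Independently of that value, Eq. (14) gives $6.1<\mathcal C<8.7$.

## III. Results and Discussions

We first compare Eq. (6) with the numerical solution of Ref. [3]. For $t/E_F=0.05$ and $k_Fd=3$, that work finds the PDW at $3.19\le U/U_c\le3.85$, where $|U_c|^{-1}=I\sqrt{2m/t}/4d^2$. This corresponds to $7.30\le\gamma\le8.81$. The upper edge agrees with our $t\to0$ value to within 1%. The lower edge is more sensitive to the transverse bandwidth, since it sits at the singularity of the one-dimensional density of states.

Equation (3) also explains why the instability needs tubes. For planes the density of states is constant, and for $y\ge0$ the relevant integral is

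$$\int_y^\infty s\,d\xi=-\frac{y\,(\sqrt{1+y^2}-y)^2}{2\sqrt{1+y^2}}\le0 .$$

The inverse square root in a tube gives extra weight to small $\xi$, where $s>0$, and reverses the sign. This is possible because the approximation builds the pair propagator from $G_0(X)G(X)$, which is not a square as Eq. (7) is.

The window lies within the range of our expansion. At its center in Ref. [3], $U/U_c=3.5$, one has $\gamma\approx8$ and $t/E_b\approx0.017$. The leading term of Eq. (16) gives $T_c\approx0.014E_F$ there, in place of zero. Corrections in $1/\gamma$ may change this number appreciably, but Eqs. (9) and (14) keep it positive.

Equation (15) further bounds the susceptibility of $\Phi$ at $(\pi/d,\pi/d,0)$ by $1/8J$ at all temperatures. That mode never softens. At small $t$ the proposed modulation therefore does not coexist with the superfluid either, which answers the supersolid question in the negative.

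In the BEC limit, the ratio of Eq. (16) to the $G_0G$ result is about $2.8\,(t/n|U|)^{1/3}$, which tends to zero. The two calculations share the same $t_B$. They differ because $G_0G$ theory condenses the pairs as an ideal Bose gas, whereas pairs in one tube are impenetrable. An experiment can distinguish them by the exponent of $T_c$ in $t$, which is $4/3$ instead of $1$, or in $n$, which is $2/3$ instead of $1$.

The rotor reduction can also be tested against existing data. It predicts that chain mean-field theory becomes accurate once the coupling is multiplied by $\kappa/4S\approx\kappa_r/4\approx0.73$. This factor contains no adjustable parameter and is nearly independent of $\eta$. The Monte Carlo value for coupled ladders is about $0.74$ [9].

Our results concern the balanced one-band model, so $E_b$ must stay below the transverse band gap in an experiment. Equation (1) does not cover very weak coupling, where $\Delta_s\lesssim t$, although Eq. (7) does. We have not examined the hole-like pairing discussed in Ref. [3].

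## IV. Conclusions

The reentrance predicted for a Fermi gas in a 2DOL is a universal property of the $G_0G$ equations at small hopping, where it occupies $2\pi<\gamma<8.75$. It is not a property of the gas. Exact positivity excludes the proposed PDW state at any hopping, and weakly coupled tubes form a uniform superfluid across the crossover. Their $T_c$ is fixed by the quantum rotor critical point, with a relative correction of order $\eta^3$. In the BEC limit it falls as $|U|^{-4/3}$, with the amplitude in Eq. (16).
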